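\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tran}{\operatorname{Tran}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[$\Sp$-distinguished members of Arthur packets]{On $\Sp$-distinguished members of Arthur packets for the quasi-split unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_{2n}$ be the quasi-split unitary group attached to a quadratic extension $E/F$ of $p$-adic fields. We prove that no irreducible tempered representation of $U_{2n}$ is $\Sp_{2n}(F)$-distinguished. We then determine the distinguished members of every Arthur packet. Such a member exists exactly when the Arthur $\SL_2$ acts through even-dimensional irreducible representations, and it is then the unique member of the associated $L$-packet. This proves the conjecture of Dijols and Prasad over $p$-adic fields.
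\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth representation $\pi$ of a $p$-adic group $G$ is distinguished by a closed subgroup $H$ if $\Hom_H(\pi,1)\ne0$. When $G/H$ is a symmetric space, one expects to recognize such representations from their parameters.

Let $E/F$ be a quadratic extension of $p$-adic fields. We consider the quasi-split unitary group $G_n=U_{2n}(E/F)$ and its subgroup $H_n=\Sp_{2n}(F)$. For this pair the expectation takes the following form \cite[Conjecture 2]{DP}.

\begin{conjecture}[Dijols--Prasad]\label{conj}
The $L$-packet attached to an Arthur parameter of $G_n$ has an $H_n$-distinguished member precisely when its stable base change to $\GL_{2n}(E)$ is $\Sp_{2n}(E)$-distinguished.
\end{conjecture}

In particular, tempered representations should never be distinguished. Dijols and Prasad proved this for cuspidal representations and treated the case $n=2$. Mitra and Offen \cite[Theorem 1]{MO} proved it for the discrete series whose M{\oe}glin--Tadi\'c data satisfy one of three combinatorial conditions, and also for some further tempered representations \cite[\S7]{MO}. Our first result removes all of these conditions.

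\begin{theorem}\label{thm1}
Let $n\ge1$ and let $\pi$ be an irreducible $H_n$-distinguished representation of $G_n$. For some $1\le k\le n$, the Jacquet module of $\pi$ for $\GL_k(E)\times G_{n-k}$ has a composition factor $\sigma\otimes\pi'$ such that
\[
\sigma\text{ is generic},\qquad \exp(\sigma)=\tfrac12-\tfrac nk,\qquad \pi'\text{ is }H_{n-k}\text{-distinguished}.
\]
Consequently $\pi$ is not tempered, and the largest exponent in its Langlands data is at least $1/2$.
\end{theorem}

Here $\exp(\sigma)$ is the real number $x$ for which $|\det|_E^{-x}\sigma$ has unitary central character.

For the second result, we view an Arthur parameter of $G_n$ as a conjugate-symplectic representation
\begin{equation}\label{psi}
\psi=\bigoplus_j\rho_j\boxtimes S_{a_j}\boxtimes S_{b_j}
\end{equation}
of $W_E\times\SL_2(\C)\times\SL_2(\C)$ of dimension $2n$. The $\rho_j$ are irreducible and bounded, $S_a$ is irreducible of dimension $a$, and the last factor is the Arthur $\SL_2$. The Arthur packet $\Pi_\psi$ of \cite{Mok} contains the $L$-packet $\Pi_{\phi_\psi}$, whose base change we denote by $u_\psi$.

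We call $\psi$ \emph{even} if every $b_j$ is even. Offen and Sayag \cite{OS1,OS2} showed that $u_\psi$ is $\Sp_{2n}(E)$-distinguished if and only if $\psi$ is even. In that case $\Pi_{\phi_\psi}$ has a single member, which we denote by $\pi_\psi$.

\begin{theorem}\label{thm2}
Let $\psi$ be an Arthur parameter of $G_n$. A representation $\pi\in\Pi_\psi$ is $H_n$-distinguished if and only if $\psi$ is even and $\pi\cong\pi_\psi$. In particular, Conjecture \ref{conj} holds.
\end{theorem}

The theorem is stronger than the conjecture, since it covers the whole Arthur packet.

Some cases were known. Morimoto \cite{Mor} proved that $\pi_\psi$ is distinguished when $n$ is even and every $b_j$ equals $2$. For irreducible $\psi$ with $b$ odd, the member of $\Pi_{\phi_\psi}$ is not distinguished by \cite[Theorem 2(1)]{MO}. Irreducible $\psi$ with $b$ even are excluded by the irreducibility hypothesis of \cite[Theorem 2(2)]{MO}. The global problem is studied in \cite{WX}.

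We now describe the proofs and the sources of the methods. Sections \ref{s:not} and \ref{s:pre} contain notation and two forms of the geometric lemma.

In \S\ref{s:temp} we prove Theorem \ref{thm1}. We start from the filtration of Bernstein--Zelevinsky type that Dijols and Prasad \cite[\S4]{DP} attached to the stabilizer of a vector in $H_n$. (See \cite{Mu} for a recent use of it for general linear groups.) We work instead with the stabilizer $Q_n$ of a line, and follow the extra torus through the filtration. This determines the exponent of $\sigma$.

In \S\S\ref{s:gl} and \ref{s:art} we show that, for a member of an Arthur packet, this exponent is the smallest that a generic $\sigma$ can have. The case of equality lowers every $b_j$ by $2$, and induction gives the `only if' part of Theorem \ref{thm2}. The use of endoscopy to control Jacquet modules is due to M{\oe}glin \cite{Moe}; see also \cite{Xu1}.

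In \S\ref{s:dist} we prove the `if' part. In the main case we write $\pi_\psi$ as a quotient of a distinguished induced representation $I$, in the manner of M{\oe}glin's construction of packets (see \cite{Xu2}). We show that $I$ has only one $Q_n$-invariant form up to a scalar, and that $\pi_\psi$ has one as well. The $H_n$-invariant form on $I$ must then factor through $\pi_\psi$.

\begin{remark}
Theorem \ref{thm1} uses neither endoscopy nor the classification of the discrete series. Theorem \ref{thm2}, like the statement of the conjecture, rests on the classification in \cite{Mok}. The results assumed in that work are supplied in \cite{AGIKMS}, apart from the twisted weighted fundamental lemma.
\end{remark}

\section{Notation}\label{s:not}

\subsection{Groups}
Let $W$ be a symplectic space over $F$ with symplectic basis $v_1,\dots,v_n,v_{-n},\dots,v_{-1}$. Then $H_n=\Sp(W)$, and $G_n$ is the isometry group of the skew-hermitian space $W\otimes E$. Let $W_k$ be the span of the $v_i$ with $|i|>k$. We regard $H_{n-k}\subset G_{n-k}$ as the groups attached to $W_k$.

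Let $P_k\subset G_n$ be the stabilizer of $Ev_1+\dots+Ev_k$. Its Levi subgroup is $\GL_k(E)\times G_{n-k}$. Let $Q_n\subset H_n$ be the stabilizer of $Fv_1$. We write $H$ for $H_m$ when $m$ is clear.

\subsection{Representations}
Representations are smooth and complex. A representation of $G_m$ is called distinguished if it is $H_m$-distinguished. The trivial representation of $G_0$ is $\triv_0$.

We write $\times$ and $\rtimes$ for normalized parabolic induction. The normalized Jacquet functor for $P_k$ is $r_k$, and those for general linear groups are $r_{k_1,\dots,k_t}$. The notation $\pi\le\Pi$ means that $\pi$ is a composition factor of $\Pi$. Put $\nu=|\det|_E$ and $\sigma^*=\bar\sigma^\vee$.

For an irreducible representation $\sigma$ of $\GL_k(E)$, we call $k$ its degree and put
\[
e(\sigma)=k\exp(\sigma),\qquad \wt(\sigma)=\tfrac k2-e(\sigma).
\]
Both are $0$ if $k=0$, and both are additive over the cuspidal support. We call $\wt(\sigma)$ the \emph{weight} of $\sigma$. The condition on the exponent in Theorem \ref{thm1} reads $\wt(\sigma)=n$.

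Let $\Pi$ be a finite length representation of $G_n$ or of $\GL_N(E)$. An irreducible $\sigma$ of degree $k\ge1$ is a \emph{head} of $\Pi$ if some $\sigma\otimes\pi'$ is a composition factor of $r_k(\Pi)$, respectively of $r_{k,N-k}(\Pi)$. Let $\mu(\Pi)$ be the largest value of $\exp$ on the heads of $\Pi$, or $-\infty$ if there are none.

\subsection{Segments}
The letter $\rho$ always denotes an irreducible unitary cuspidal representation of some $\GL_d(E)$, identified with its parameter. Put $[x,y]_\rho=\{\nu^x\rho,\nu^{x+1}\rho,\dots,\nu^y\rho\}$. We use $Z(\cdot)$ and $L(\cdot)$ for the Zelevinsky and Langlands classifications \cite{Ze}. The non-zero two-step Jacquet modules of $Z([x,y]_\rho)$ and $L([x,y]_\rho)$ are respectively
\[
Z([x,z]_\rho)\otimes Z([z+1,y]_\rho)\qquad\text{and}\qquad L([z+1,y]_\rho)\otimes L([x,z]_\rho).
\]
The representation $L(\mathfrak m)$ is generic if and only if no two segments of $\mathfrak m$ are linked. In particular, $Z(\Delta)$ is generic if and only if $\Delta$ has length at most one. A product of representations $Z(\Delta)$ with pairwise unlinked segments is irreducible.

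\section{Preliminaries}\label{s:pre}

\subsection{Jacquet modules of induced representations}
We use the following standard facts \cite{BZ,Ze,Ta2}.

\begin{enumerate}
\item[(J1)] Let $\sigma$ and $\pi$ have finite length. Then $r_k(\sigma\rtimes\pi)$ has a filtration with graded pieces
\[
(\sigma_1\times\sigma_4\times\sigma_3^*)\otimes(\sigma_2\rtimes\pi').
\]
Here $\sigma_1\otimes\sigma_2\otimes\sigma_3$ and $\sigma_4\otimes\pi'$ run, with multiplicity, over the composition factors of the Jacquet modules of $\sigma$ and $\pi$ for which the degrees of $\sigma_1,\sigma_3,\sigma_4$ add up to $k$. Degree zero is allowed. For general linear groups, the semisimplified Jacquet modules of a product are obtained by multiplying those of the factors slot by slot.

\item[(J2)] A product of irreducible representations of general linear groups has a generic composition factor if and only if every factor is generic. That composition factor is then unique and occurs once.

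\item[(J3)] If $\pi,\sigma,\pi'$ are irreducible and $\pi\hookrightarrow\sigma\rtimes\pi'$, then $\pi$ is a quotient of $\sigma^*\rtimes\pi'$. This follows by taking contragredients and applying the involution of \cite[Ch.~4, II.1]{MVW}.
\end{enumerate}

\subsection{The geometric lemma for a maximal parabolic subgroup}
The next lemma is a case of \cite[Propositions 4.1 and 7.2]{Of}, with the orbits described in \cite[\S4]{MO}. The modulus character is computed in \cite{MO} for Levi subgroups of the Siegel Levi subgroup, so we include the computation we need.

\begin{lemma}\label{geom}
Let $\sigma$ and $\Pi$ be finite length representations of $\GL_k(E)$ and $G_{n-k}$.
\begin{enumerate}
\item The restriction of $\sigma\rtimes\Pi$ to $H_n$ has a filtration indexed by the triples $(r,s,t)$ of non-negative integers with $r+s+t=k$, $t$ even and $m=n-k-s\ge0$. The space of invariant forms on the corresponding graded piece is
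\[
\Hom_{\GL_r(F)\times\GL_s(E)\times\Sp_t(E)\times H_m}\bigl(r_{r,s,t}(\sigma)\otimes r_s(\Pi),\ |\det g_1|_F\,|\det g_2|_E\bigr),
\]
where $(g_1,g_2,g_3,h)$ acts through $(g_1,g_2,g_3;\bar g_2,h)$.
\item If $k$ is even, $\sigma$ is $\Sp_k(E)$-distinguished and $\Pi$ is distinguished, then $\sigma\rtimes\Pi$ is distinguished.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the character in (1) needs to be identified. The $H_n$-orbit of an isotropic subspace $X$ of dimension $k$ is determined by $r=\dim X_1$ and $r+s=\dim X_2$, where $X_1=X\cap\bar X$ and $X_2=X\cap\bar X^\perp$. By \cite[Proposition 4.1]{Of}, the character is $\delta_S\delta_P^{-1/2}$. Here $S$ is the stabilizer of $X$ in $H_n$, and $P$ is the parabolic subgroup of $G_n$ of type $(r,s,t,s;m)$. The character is positive, so it suffices to evaluate it when $g_1$ or $g_2$ is a scalar $\lambda\in F^\times$.

The group $S$ lies in the parabolic subgroup of $H_n$ that stabilizes $X_1\subset X_2+\bar X_2$. The unipotent radicals of the two groups differ only in one block $\Hom_F(E^t,E^s)$, which in $S$ is cut down to the $E$-linear maps. For $g_1=\lambda$ we get
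\[
\delta_S=|\lambda|_F^{r(2n-r+1)},\qquad \delta_P^{1/2}=|\lambda|_F^{r(2n-r)}.
\]
For $g_2=\lambda$ we get
\[
\delta_S=|\lambda|_F^{2s(2m+t)+2s(2s+1)},\qquad \delta_P^{1/2}=|\lambda|_F^{s(4m+2t+4s)}.
\]
The quotients are $|\lambda|_F^r$ and $|\lambda|_E^s$, as required.
\end{proof}

An irreducible representation of $\GL_k(E)$ has at most one $\Sp_k(E)$-invariant form up to a scalar \cite{HR}. The representation $Z(\Delta)$ has a non-zero one exactly when $\Delta$ has even length \cite{OS1,OS2}.

\begin{corollary}\label{peel}
Let $\Delta=[x,y]_\rho$ be non-empty, with $c=(x+y)/2\ge0$. Let $\Pi$ have finite length.
\begin{enumerate}
\item We have $\mu(Z(\Delta)^*\rtimes\Pi)\le\max(c,\mu(\Pi))$.
\item Suppose that $\mu(\Pi)<c+1$. Then $\Hom_H(Z(\Delta)^*\rtimes\Pi,1)$ is zero if $\Delta$ has odd length. Otherwise its dimension is at most $\dim\Hom_H(\Pi,1)$.
\end{enumerate}
\end{corollary}

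\begin{proof}
Part (1) follows from (J1). For (2), consider a triple $(r,s,t)$ that contributes in Lemma \ref{geom}. The heads of $Z(\Delta)^*$ have exponent at most $-c\le0$. If $r>0$, the action of the centre of $\GL_r(F)$ requires a head of exponent $1/2$. Hence $r=0$. If $s>0$, the centre of $\GL_s(E)$ then requires a head of $\Pi$ of exponent at least $c+1$. Hence $s=0$. What remains is $\Hom_{\Sp_k(E)\times H}(Z(\Delta)^*\otimes\Pi,1)$.
\end{proof}

\section{Vanishing for tempered representations}\label{s:temp}

\subsection{Forms invariant under $Q_n$}
Fix a non-trivial character $\chi$ of $E/F$. For a representation $\pi$ of $G_n$, let $D_k(\pi)$ be the space of coinvariants of $r_k(\pi)$ for the upper unitriangular subgroup of $\GL_k(E)$ and the character $u\mapsto\chi(\sum_{i<k}u_{i,i+1})$. This is an exact functor to representations of $E^\times\times G_{n-k}$, where $E^\times$ is the centre of $\GL_k(E)$. Put
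\[
\mathcal E_k(\pi)=\Hom_{F^\times\times H_{n-k}}\bigl(D_k(\pi),\ |\cdot|_F^{k-2n}\otimes1\bigr).
\]
A composition factor $\sigma\otimes\pi'$ of $r_k(\pi)$ contributes $\omega_\sigma\otimes\pi'$ to $D_k(\pi)$ if $\sigma$ is generic, and nothing otherwise. Here $\omega_\sigma$ is the central character. We have $|\omega_\sigma|=|\cdot|_F^{k-2n}$ on $F^\times$ if and only if $\wt(\sigma)=n$.

\begin{proposition}\label{kling}
Let $n\ge1$ and let $\pi$ be a finite length representation of $G_n$.
\begin{enumerate}
\item We have $\dim\Hom_{Q_n}(\pi,1)\le\sum_{k=1}^n\dim\mathcal E_k(\pi)$.
\item If every generic head of $\pi$ of weight $n$ has degree $k_0$, then $\Hom_{Q_n}(\pi,1)\cong\mathcal E_{k_0}(\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y_k$ be the unipotent radical of the stabilizer of $Ev_k$ in $G_{n-k+1}$, and put $N_k=Y_1\cdots Y_k$. Define a character of $N_k$ by $\chi_k(u)=\chi(\sum_{i<k}u_{i,i+1})$. For $\lambda\in F^\times$ put
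\[
t_k(\lambda)=\operatorname{diag}(\lambda I_k,I_{2n-2k},\lambda^{-1}I_k)\in H_n.
\]
Let $R_k$ be the stabilizer of $v_{k+1}$ in $H_{n-k}$. Thus $Q_n=R_0\,t_1(F^\times)$ and $R_{k-1}=H_{n-k}\ltimes(Y_k\cap H_n)$.

Consider the unnormalized coinvariants
\[
\pi_k=\pi_{N_k,\chi_k}\quad(1\le k\le n),\qquad \pi_k^+=\pi_{N_k,\chi_{k+1}}\quad(0\le k<n),
\]
with $\pi_0^+=\pi$. The groups $Y_{k+1}$, $R_k$ and $t_{k+1}(F^\times)$ act on $\pi_k^+$. Set $c_k=k(2n-k-1)$. Let $\mathcal H_k$ be the space of $R_k$-invariant forms on $\pi_k^+$ that transform by $|\lambda|_F^{c_k}$ under $t_{k+1}(\lambda)$, and put $\mathcal H_n=0$. Then $\mathcal H_0=\Hom_{Q_n}(\pi,1)$. We claim that there are exact sequences
\begin{equation}\label{seq}
0\longrightarrow\mathcal E_k(\pi)\longrightarrow\mathcal H_{k-1}\longrightarrow\mathcal H_k\qquad(1\le k\le n).
\end{equation}

Let $\Omega$ be the space of $(Y_k\cap H_n)$-coinvariants of $\pi_{k-1}^+$. Put $M=t_k(F^\times)\times H_{n-k}$ and $\eta=|\cdot|_F^{c_{k-1}}\otimes1$. Then $\mathcal H_{k-1}=\Hom_M(\Omega,\eta)$.

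The group $Y_k\cap H_n$ contains the centre of the Heisenberg group $Y_k$. So $Y_k/(Y_k\cap H_n)$ is abelian, and it acts on $\Omega$. Its characters are
\[
u\mapsto\chi(\text{the }v_k\text{-coordinate of }uw),\qquad w\in W_k.
\]
On these characters $H_{n-k}$ acts through its natural action on $W_k$, and $t_k(\lambda)$ acts by $w\mapsto\lambda^{-1}w$. For $k<n$ there are two $M$-orbits, namely $\{0\}$ and the orbit of $v_{k+1}$. The stabilizer of $v_{k+1}$ is $S=R_k\,t_{k+1}(F^\times)$. Viewing $\Omega$ as an equivariant sheaf on $W_k$, as in \cite[Proposition 1]{DP}, we obtain an exact sequence of $M$-modules
\[
0\longrightarrow\Omega^0=\operatorname{ind}_S^M(\pi_k^+)\longrightarrow\Omega\longrightarrow\pi_k\longrightarrow0.
\]
The induction is compact and unnormalized. For $k=n$ we simply have $\Omega=\pi_n$.

Now $\pi_k=\delta_{P_k}^{1/2}D_k(\pi)$ and $\delta_{P_k}^{1/2}(t_k(\lambda))=|\lambda|_F^{k(2n-k)}$. Since $c_{k-1}-k(2n-k)=k-2n$, we get $\Hom_M(\pi_k,\eta)=\mathcal E_k(\pi)$.

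Frobenius reciprocity gives $\Hom_M(\Omega^0,\eta)=\Hom_S(\pi_k^+,\eta\delta_S)$. The character $\delta_S$ is trivial on $R_k$, and $\delta_S(t_{k+1}(\lambda))=|\lambda|_F^{2(n-k)}$. Since $c_{k-1}+2(n-k)=c_k$, this space is $\mathcal H_k$. This proves \eqref{seq}, and (1) follows.

Assume now the hypothesis of (2). Then $\mathcal E_k(\pi)=0$ for $k\ne k_0$. Hence $\mathcal H_{k_0}=0$ and $\mathcal H_{k_0-1}\cong\mathcal E_{k_0}(\pi)$.

Let $k<k_0$. Then $\pi_k$ has a finite filtration on whose pieces $t_k(F^\times)$ acts by characters other than $\eta$. So some element $z$ of the group algebra of $t_k(F^\times)$ kills $\pi_k$ and has $\eta(z)=1$. This $z$ commutes with $M$ and maps $\Omega$ into $\Omega^0$. Any $\ell\in\Hom_M(\Omega^0,\eta)$ therefore extends to $\Omega$ as $\ell\circ z$. Thus $\mathcal H_{k-1}\cong\mathcal H_k$, which proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
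By Proposition \ref{kling}(1), some $\mathcal E_k(\pi)$ is non-zero. Taking a composition series of $r_k(\pi)$ gives the required factor $\sigma\otimes\pi'$.

Since $k\le n$, we have $\exp(\sigma)\le-1/2$. By Casselman's criterion, the heads of a tempered representation have non-negative exponent. So $\pi$ is not tempered.

Write $\pi$ as the Langlands quotient of $\nu^{x_1}\tau_1\times\dots\times\nu^{x_t}\tau_t\rtimes\tau$, with $\tau_i$ and $\tau$ tempered and $x_1>\dots>x_t>0$. By (J1) and the same criterion, every head of $\pi$ has exponent at least $-x_1$. Hence $x_1\ge1/2$. \qed

\section{Jacquet modules of products of Speh representations}\label{s:gl}

\subsection{Speh representations}
For $a,b\ge1$ put $A=\frac{a+b}2-1$ and $B=\frac{a-b}2$. The Speh representation attached to $\rho\boxtimes S_a\boxtimes S_b$ is
\[
u(\rho,a,b)=L(\Delta_0,\dots,\Delta_{b-1}),\qquad\Delta_i=[-A+i,B+i]_\rho.
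\]
In the Zelevinsky classification it is \cite{Ta1}
\begin{equation}\label{zel}
u(\rho,a,b)=Z\bigl([B,A]_\rho,\ [B-1,A-1]_\rho,\ \dots,\ [-A,-B]_\rho\bigr).
\end{equation}
If $a$ or $b$ is zero, we read it as the trivial representation of $\GL_0$.

For $\psi$ as in \eqref{psi}, we have $u_\psi=\prod_ju_j$ with $u_j=u(\rho_j,a_j,b_j)$. We write $d_j=\dim\rho_j$, and $A_j,B_j$ for the numbers attached to $(a_j,b_j)$. Thus $2n=\sum_jd_ja_jb_j$.

We recall the theorem of Kret and Lapid \cite{KL}. Let $x_i$ and $y_i$ be strictly increasing in $i$. The composition factors of the two-step Jacquet modules of $L(([x_i,y_i]_\rho)_i)$ are
\begin{equation}\label{kl}
L\bigl(([z_i+1,y_i]_\rho)_i\bigr)\otimes L\bigl(([x_i,z_i]_\rho)_i\bigr),
\end{equation}
where $z_i$ is strictly increasing and $x_i-1\le z_i\le y_i$. Each occurs once.

Apply this to $L(\Delta_0,\dots,\Delta_t)$. If the first factor in \eqref{kl} involves a segment other than $\Delta_0$, it contains two linked segments. The same holds for the second factor and $\Delta_t$. We obtain:

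\begin{enumerate}
\item[(S)] In a Jacquet module of $L(\Delta_0,\dots,\Delta_t)$, a generic first factor is $L(\Delta)$ for an upper part $\Delta$ of $\Delta_0$. A generic last factor is $L(\Delta)$ for a lower part $\Delta$ of $\Delta_t$. These parts may be empty.
\end{enumerate}

The upper part of $\Delta_0$ of length $m$, where $0\le m\le a$, satisfies
\begin{equation}\label{wt}
\wt L([B-m+1,B]_\rho)=\tfrac12\,d\,m(m-a+b)\le\tfrac12\,dab,
\end{equation}
with equality only for $m=a$.

\subsection{Generic heads}
Let $\sigma_\psi$ be the generic composition factor of $\prod_jL([-A_j,B_j]_{\rho_j})$. It has degree $k_\psi=\sum_jd_ja_j$ and weight $n$. If every $b_j\ge2$, let $\psi^-$ be the Arthur parameter of $G_{n-k_\psi}$ obtained by replacing each $b_j$ by $b_j-2$.

\begin{lemma}\label{gl1}
Suppose that $\sigma\otimes u'\otimes\sigma^*$ is a composition factor of a Jacquet module of $u_\psi$, with $\sigma$ generic. Then $\wt(\sigma)\le n$. If equality holds, then every $b_j\ge2$, $\sigma=\sigma_\psi$, $u'=u_{\psi^-}$, and the factor occurs once.
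\end{lemma}

\begin{proof}
The factor lies in $\prod\alpha_j\otimes\prod\beta_j\otimes\prod\gamma_j$, where $\alpha_j\otimes\beta_j\otimes\gamma_j$ occurs in a Jacquet module of $u_j$. By (J2), all $\alpha_j$ and $\gamma_j$ are generic. The inequality follows from (S) and \eqref{wt}.

In case of equality, each $\alpha_j$ is given by the whole lowest segment of $u_j$. By (S), the degree of $\gamma_j$ is at most $d_ja_j$. Since $\sigma$ and $\sigma^*$ have the same degree, each $\gamma_j$ is given by the whole highest segment. Comparing degrees gives $b_j\ge2$, and \eqref{kl} gives $\beta_j=u(\rho_j,a_j,b_j-2)$. The multiplicity is one by (J2).
\end{proof}

\subsection{The smallest total exponent}
Let $\psi$ be even. Let $\lambda_j=L(\Delta_0,\dots,\Delta_{b_j/2-1})$ be formed from the segments of $u_j$ that have negative exponent. Let $L_\psi$ be the irreducible representation of $\GL_n(E)$ whose Langlands data consist of all these segments, as $j$ varies.

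By the Langlands classification, $\pi_\psi$ is the unique irreducible quotient of $L_\psi^*\rtimes\triv_0$ and the unique irreducible subrepresentation of $L_\psi\rtimes\triv_0$. It occurs once in each.

\begin{lemma}\label{gl2}
Let $\psi$ be even. The only head $\tau$ of $u_\psi$ with $e(\tau)=e(L_\psi)$ is $L_\psi$. Moreover $L_\psi\cong\prod_j\lambda_j$.
\end{lemma}

\begin{proof}
We have $u_\psi\le L_\psi\times L_\psi^*$. A head of this product lies in some $\alpha\times\alpha'$, where $\alpha\otimes\beta$ and $\alpha'\otimes\beta'$ occur in Jacquet modules of $L_\psi$ and $L_\psi^*$.

The support of $\beta$ consists of lower parts of segments of negative exponent. The support of $\alpha'$ consists of upper parts of segments of positive exponent. Hence
\[
e(\alpha)+e(\alpha')=e(L_\psi)-e(\beta)+e(\alpha')\ge e(L_\psi),
\]
with equality only if $\beta$ and $\alpha'$ have degree zero. So $L_\psi\otimes L_\psi^*$ is the only factor $\tau\otimes\tau'$ with $e(\tau)=e(L_\psi)$, and it occurs at most once.

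On the other hand, by \eqref{kl} the semisimplification of $r_{n,n}(u_\psi)$ contains that of $\prod\lambda_j\otimes\prod\lambda_j^*$. Both assertions follow.
\end{proof}

\subsection{The largest exponent}\label{ss:zeta}
Let $\psi\ne0$. Put $a=\max_ja_j$ and $J=\{j:a_j=a\}$. If $a\ge2$, let $\psi'$ be obtained from $\psi$ by replacing $a_j$ by $a-2$ for all $j\in J$, and put
\[
\zeta=\prod_{j\in J}Z([B_j,A_j]_{\rho_j}).
\]
These segments all have centre $(a-1)/2$, so they are unlinked and $\zeta$ is irreducible. Let $K$ be its degree.

\begin{lemma}\label{gl3}
\begin{enumerate}
\item We have $\mu(u_\psi)\le(a-1)/2$.
\item Suppose that $\sigma\otimes\tau\otimes u'$ occurs in a Jacquet module of $u_\psi$, with $\sigma$ generic and $\tau$ of positive degree. Then $\exp(\tau)\le a/2$.
\item Let $a\ge2$. The only factor $\tau\otimes u'\otimes\tau^*$ of $r_{K,2n-2K,K}(u_\psi)$ with $\exp(\tau)=(a-1)/2$ is $\zeta\otimes u_{\psi'}\otimes\zeta^*$, and it occurs once.
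\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{zel}, $u_j$ is a composition factor of a product of representations $Z(\Delta)$ with centres at most $(a_j-1)/2$. The support of a head is made of lower parts of these segments. This gives (1). It also shows that a head of $u_j$ of exponent $(a_j-1)/2$ has support $[B_j,A_j]_{\rho_j}$.

A generic $\sigma$ takes at most one element from each segment. This raises each centre by at most $1/2$, which gives (2).

For (3), use $\alpha_j\otimes\beta_j\otimes\gamma_j$ as in the proof of Lemma \ref{gl1}. By the first paragraph and a count of degrees, $\alpha_j$ has degree zero for $j\notin J$ and has support $[B_j,A_j]_{\rho_j}$ for $j\in J$. In the latter case, \eqref{kl} shows that $\alpha_j=Z([B_j,A_j]_{\rho_j})$, obtained by removing the top element of every $\Delta_i$. Symmetrically, $\gamma_j$ has degree zero for $j\notin J$ and is obtained by removing every bottom element for $j\in J$. Hence $\prod\beta_j=u_{\psi'}$.
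\end{proof}

\section{Vanishing in Arthur packets}\label{s:art}

\subsection{Results from endoscopy}
Let $\Theta_\psi$ be the sum of the members of the multiset $\Pi_\psi$. Call $\psi$ \emph{pure} if all $b_j$ have the same parity. In general write $\psi=\psi_{\rm ev}\oplus\psi_{\rm odd}$ according to the parity of $b_j$. The first summand has even dimension, hence so does the second. They are therefore pure parameters of groups $G_{n_1}$ and $G_{n_2}$, with $n_1+n_2=n$.

We use the following results of \cite[\S3.1, Theorem 3.2.1, Propositions 3.4.4 and 8.4.1]{Mok}.

\begin{enumerate}
\item[(A1)] We have $\Pi_{\phi_\psi}\subset\Pi_\psi$. If $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$, where $\psi_1^*$ is the conjugate dual, then $\Pi_\psi$ consists of the constituents of $u_{\psi_1}\rtimes\pi_0$ for $\pi_0\in\Pi_{\psi_0}$.

\item[(A2)] If $\psi$ is pure, then $\Theta_\psi$ is stable and its twisted transfer is the twisted character of $u_\psi$. Twisted transfer is injective on stable virtual characters.

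\item[(A3)] In general $\Theta_\psi=\Tran(\Theta_{\psi_{\rm ev}}\otimes\Theta_{\psi_{\rm odd}})$, where $\Tran$ is endoscopic transfer from $G_{n_1}\times G_{n_2}$.
\end{enumerate}

No signs occur in (A2) and (A3), for the following reason. In the character identity attached to $s$, the coefficient of $\pi$ is $\langle s_\psi s,\pi\rangle$, where $s_\psi=\psi(1,1,-1)$. We have taken $s=s_\psi$, which is central when $\psi$ is pure. Since both factors of the endoscopic group are even unitary groups, we take the $L$-embedding without auxiliary characters.

Jacquet functors preserve stability and commute with ordinary and twisted transfer; see \cite[Theorem 5.6]{Hi}, \cite[Appendix C]{Xu1} and, for unitary groups, \cite{Moe}. For a virtual representation $\Theta$ of $G_n$, write $r_k(\Theta)=\sum_\sigma\sigma\otimes\Theta[\sigma]$, the sum being over irreducible $\sigma$. Twisted transfer takes the factor $\sigma$ to the twisted character of $\sigma\otimes\sigma^*$. On the general linear factors, ordinary transfer is parabolic induction. With (A2) and the linear independence of twisted characters, the compatibility gives the following.

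\begin{enumerate}
\item[(A4)] Let $\psi$ be pure. Then $\Theta_\psi[\sigma]=0$ unless some $\sigma\otimes u'\otimes\sigma^*$ occurs in a Jacquet module of $u_\psi$. Suppose there is exactly one such factor, counted with multiplicity, and that $u'=u_{\psi_0}$ for an Arthur parameter $\psi_0$ of $G_{n-k}$. Then $\Theta_\psi[\sigma]$ is a non-zero multiple of $\Theta_{\psi_0}$.

\item[(A5)] For stable $\Theta_1$ and $\Theta_2$, the element $r_k(\Tran(\Theta_1\otimes\Theta_2))$ is a linear combination of the elements
\[
(\sigma_1\times\sigma_2)\otimes\Tran\bigl(\Theta_1[\sigma_1]\otimes\Theta_2[\sigma_2]\bigr),
\]
where the degrees of $\sigma_1$ and $\sigma_2$ add up to $k$.
\end{enumerate}

Since $\Theta_\psi$ has positive coefficients, every composition factor of $r_k(\pi)$, for $\pi\in\Pi_\psi$, appears in $r_k(\Theta_\psi)$. In particular:
\begin{equation}\label{heads}
\text{if $\psi$ is even, every head of a member of $\Pi_\psi$ is a head of $u_\psi$.}
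\end{equation}

\subsection{The necessary condition}

\begin{proposition}\label{bound}
Let $\pi\in\Pi_\psi$ and $\sigma\otimes\pi'\le r_k(\pi)$, with $k\ge0$ and $\sigma$ generic. Then $\wt(\sigma)\le n$. If equality holds, then every $b_j\ge2$, $\sigma=\sigma_\psi$ and $\pi'\in\Pi_{\psi^-}$.
\end{proposition}

\begin{proof}
By (A3) and (A5), there are $\sigma_1,\sigma_2$ such that $\sigma\le\sigma_1\times\sigma_2$ and $\pi'$ appears in
\begin{equation}\label{tr}
\Tran\bigl(\Theta_{\psi_{\rm ev}}[\sigma_1]\otimes\Theta_{\psi_{\rm odd}}[\sigma_2]\bigr).
\end{equation}
Both $\sigma_i$ are generic by (J2). Hence $\wt(\sigma_i)\le n_i$ by (A4) and Lemma \ref{gl1}.

If $\wt(\sigma)=n$, both inequalities are equalities. Lemma \ref{gl1} then shows that every $b_j\ge2$ and that $\sigma=\sigma_\psi$. By (A4) and (A3), the element \eqref{tr} is a multiple of $\Theta_{\psi^-}$.
\end{proof}

\begin{lemma}\label{char}
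Let $\psi$ be even. If $\pi\in\Pi_\psi$ has a head $\tau$ of degree $n$ with $e(\tau)=e(L_\psi)$, then $\pi\cong\pi_\psi$.
\end{lemma}

\begin{proof}
Decompose $r_n(\pi)$ under the centre of $\GL_n(E)$. The summand on which $e=e(L_\psi)$ is non-zero. By \eqref{heads} and Lemma \ref{gl2}, all its composition factors are $L_\psi$. Thus $L_\psi$ is a quotient of $r_n(\pi)$, and $\pi$ embeds in $L_\psi\rtimes\triv_0$.
\end{proof}

\begin{proposition}\label{nec}
If $\pi\in\Pi_\psi$ is distinguished, then $\psi$ is even and $\pi\cong\pi_\psi$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take $\sigma\otimes\pi'$ as in Theorem \ref{thm1}. By Proposition \ref{bound}, every $b_j\ge2$, $\sigma=\sigma_\psi$ and $\pi'\in\Pi_{\psi^-}$.

Since $\pi'$ is distinguished, $\psi^-$ is even and $\pi'\cong\pi_{\psi^-}$. So $\psi$ is even. By transitivity of Jacquet modules, $\pi$ has a head $\tau$ of degree $n$ with
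\[
e(\tau)=e(\sigma_\psi)+e(L_{\psi^-})=e(L_\psi).
\]
Lemma \ref{char} completes the proof.
\end{proof}

\section{Distinction for even parameters}\label{s:dist}

In this section $\psi$ is even and $n\ge1$.

\subsection{A form invariant under $Q_n$}

\begin{proposition}\label{qform}
We have $\Hom_{Q_n}(\pi_\psi,1)\cong\Hom_H(\pi_{\psi^-},1)$, and $\sigma_\psi\otimes\pi_{\psi^-}$ is the only composition factor $\sigma\otimes\pi'$ of $\bigoplus_kr_k(\pi_\psi)$ with $\sigma$ generic of weight $n$. This factor occurs once. In particular, $\dim\Hom_H(\pi_\psi,1)\le1$.
\end{proposition}

\begin{proof}
By Proposition \ref{bound}, any such $\sigma$ is $\sigma_\psi$. For $\Pi$ of finite length, let $T(\Pi)$ be the direct summand of $D_{k_\psi}(\Pi)$ on which the generalized eigencharacters of $E^\times$ correspond to weight $n$. The functor $T$ is exact.

We compute $T(L_\psi\rtimes\triv_0)$ from (J1) and $L_\psi=\prod\lambda_j$. A contributing piece comes from factors $\alpha_j\otimes\beta_j\otimes\gamma_j$ of Jacquet modules of the $\lambda_j$, with $\alpha_j$ and $\gamma_j$ generic. The highest segment of $\lambda_j$ has exponent $-1/2$. So (S) shows that $\gamma_j^*$ is given by an upper part of a segment of exponent $1/2$, and $\wt(\gamma_j^*)\le0$.

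By \eqref{wt}, total weight $n$ now forces each $\alpha_j$ to be given by the whole lowest segment. Total degree $k_\psi$ then forces each $\gamma_j$ to have degree zero. The same argument applies to $L_\psi^*$ with the outer slots exchanged. As representations of $G_{n-k_\psi}$, we therefore have
\[
T(L_\psi\rtimes\triv_0)=L_{\psi^-}\rtimes\triv_0,\qquad T(L_\psi^*\rtimes\triv_0)=L_{\psi^-}^*\rtimes\triv_0.
\]

Hence $T(\pi_\psi)$ is a subrepresentation of the first and a quotient of the second. It is non-zero, because $L_\psi$ is a head of $\pi_\psi$ and $\sigma_\psi$ is a head of $L_\psi$. Its socle and cosocle are both $\pi_{\psi^-}$, which occurs in it only once. Thus
\[
T(\pi_\psi)=\omega_{\sigma_\psi}\otimes\pi_{\psi^-}.
\]

The representation $S_b$ is symplectic for even $b$, so $\bigoplus_j\rho_j\boxtimes S_{a_j}$ is conjugate-orthogonal. Its determinant is therefore trivial on $F^\times$ \cite[\S3]{GGP}. It follows that $\omega_{\sigma_\psi}$ restricts to $|\cdot|_F^{k_\psi-2n}$ on $F^\times$. Proposition \ref{kling}(2) now gives the isomorphism. The last assertion follows by induction on $n$, since $Q_n\subset H_n$.
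\end{proof}

\subsection{Reduction to discrete parameters}

\begin{lemma}\label{double}
Let $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$ be even, with $\psi_1$ irreducible. If $\pi_{\psi_0}$ is distinguished, then so is $\pi_\psi$.
\end{lemma}

\begin{proof}
The Speh representation $u_{\psi_1}$ has a non-zero symplectic invariant form \cite{OS1}. By Lemma \ref{geom}(2), $u_{\psi_1}\rtimes\pi_{\psi_0}$ is distinguished, and hence so is one of its constituents. That constituent lies in $\Pi_\psi$ by (A1). It is $\pi_\psi$ by Proposition \ref{nec}.
\end{proof}

Call $\psi$ \emph{discrete} if it has no decomposition as in the lemma. Equivalently, its irreducible summands are distinct and conjugate-symplectic \cite[\S4]{GGP}. In that case $\rho_j^*\cong\rho_j$. Since $b_j$ is even, the parity of $a_j$ is determined by $\rho_j$.

\subsection{An induced representation with quotient $\pi_\psi$}
In this subsection $\psi$ is discrete and $a=\max_ja_j\ge2$. We use the notation $J,\zeta,K,\psi'$ of \S\ref{ss:zeta}, and put
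\[
I=\zeta^*\rtimes\pi_{\psi'}.
\]

A \emph{word} of a representation is a sequence of irreducible cuspidal representations of general linear groups, called letters, whose tensor product occurs in one of its Jacquet modules. For $G_n$ we require the unitary factor of the Levi subgroup to be $G_0$. Transitivity of Jacquet modules shows that two moves take words of a representation of $G_n$ to words of the same representation.

\begin{itemize}
\item Two adjacent letters may be exchanged if their product is irreducible. For $\nu^x\rho$ and $\nu^y\rho'$ this holds unless $\rho\cong\rho'$ and $|x-y|=1$.
\item A last letter $\nu^y\rho$ with $y\ge1$ may be replaced by $\nu^{-y}\rho^*$. Indeed $\nu^y\rho\rtimes\triv_0$ is irreducible for real $y>1/2$ \cite[Theorem 3.1]{Go}.
\end{itemize}

\begin{lemma}\label{quot}
The representation $\pi_\psi$ is a quotient of $I$.
\end{lemma}

\begin{proof}
By Lemma \ref{gl3}(3) and (A4), the part of $r_K(\Theta_\psi)$ with exponent $(a-1)/2$ is a non-zero multiple of $\zeta\otimes\Theta_{\psi'}$. So there is $\pi\in\Pi_\psi$ with $\zeta\otimes\pi_{\psi'}\le r_K(\pi)$. We first show that $\pi\cong\pi_\psi$.

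Let $\mathbf w_1$ and $\mathbf w_2$ be the concatenations over $j\in J$ of the segments $[B_j,\frac a2-1]_{\rho_j}$ and $[\frac a2,A_j]_{\rho_j}$ respectively, each listed in increasing order. Then $\mathbf w_1\mathbf w_2$ is a word of $\zeta$. Let $\mathbf w_3$ be a word of $L_{\psi'}$. Then $\mathbf w_1\mathbf w_2\mathbf w_3$ is a word of $\pi$.

Let $j\in J$. By the parity condition, every summand $\rho_j\boxtimes S_{a'}\boxtimes S_{b'}$ of $\psi'$ has $a'\le a-2$. The letters $\nu^x\rho_j$ that it contributes to $\mathbf w_3$ therefore satisfy
\[
x\le\tfrac{a'}2-1\le\tfrac a2-2.
\]
So the first move shows that $\mathbf w_1\mathbf w_3\mathbf w_2$ is a word of $\pi$.

All exponents in $\mathbf w_2$ are at least $1$. We may thus change the sign of the last one, move that letter to the front of $\mathbf w_2$, and repeat until all signs in $\mathbf w_2$ have been changed. The letters of the resulting word are those of $L_{\psi'}$, together with $[B_j,\frac a2-1]_{\rho_j}$ and $[-A_j,-\frac a2]_{\rho_j}$ for $j\in J$. The added letters are the top and bottom elements of the segments of $\lambda_j$. So the word has the same letters as $L_\psi$, and Lemma \ref{char} gives $\pi\cong\pi_\psi$.

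Now take an irreducible quotient of the summand of $r_K(\pi_\psi)$ with exponent $(a-1)/2$. It has the form $\zeta\otimes\pi''$ with $\pi''\in\Pi_{\psi'}$. Thus $\pi_\psi\hookrightarrow\zeta\rtimes\pi''$.

Apply (J1) to $r_K(\zeta\rtimes\pi'')$. Whenever the factors have positive degree, they satisfy
\[
\exp(\sigma_1)\le\tfrac{a-1}2,\qquad\exp(\sigma_3^*)<0,\qquad\exp(\sigma_4)\le\tfrac{a-2}2.
\]
The last bound comes from \eqref{heads} and Lemma \ref{gl3}(1) for $\psi'$. So the only composition factor with exponent $(a-1)/2$ is $\zeta\otimes\pi''$. Since $\zeta\otimes\pi_{\psi'}\le r_K(\pi_\psi)$, we get $\pi''\cong\pi_{\psi'}$. The lemma follows from (J3).
\end{proof}

\begin{lemma}\label{uniq}
We have $\dim\Hom_{Q_n}(I,1)\le1$.
\end{lemma}

\begin{proof}
We use Proposition \ref{kling}(1). A generic factor can take at most one element from each end of each segment of $\zeta^*$. By (J1) and (J2), $\bigoplus_kD_k(I)$ therefore has a filtration with graded pieces
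\begin{equation}\label{piece}
\prod_{j\in J}Z([x_j,y_j]_{\rho_j})^*\rtimes\pi',\qquad x_j\in\{B_j,B_j+1\},\quad y_j\in\{A_j-1,A_j\}.
\end{equation}
There is at most one piece for each choice of the $x_j,y_j$ and each composition factor $\sigma\otimes\pi'$ of $\bigoplus_{l\ge0}r_l(\pi_{\psi'})$ with $\sigma$ generic, counted with multiplicity.

The choice $y_j=A_j-1$ adds $d_j(\frac12+A_j)$ to the weight, and the choice $x_j=B_j+1$ adds $d_j(\frac12-B_j)$. The two choices together add $d_jb_j$. We must bound the space of invariant forms on the pieces of total weight $n$.

Suppose that $i\ne j$ lie in $J$ and $\rho_i\cong\rho_j$. As $\psi$ is discrete, we may assume $b_i\ge b_j+2$. Then
\[
[x_j,y_j]\subset[B_j,A_j]\subset[B_i+1,A_i-1]\subset[x_i,y_i].
\]
So the segments in \eqref{piece} are unlinked and may be reordered. Discard the empty ones, and order the rest by non-increasing centre. Every centre is at least $(a-2)/2\ge0$.

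By \eqref{heads} and Lemma \ref{gl3}(2) for $\psi'$, we have $\mu(\pi')\le(a-1)/2$. This is less than $c+1$ for each of the centres $c$. In view of Corollary \ref{peel}(1), we may apply Corollary \ref{peel}(2) to the factors one at a time, from the left. We conclude that \eqref{piece} has no invariant form unless every $[x_j,y_j]$ has even length. In that case its space of invariant forms has dimension at most $\dim\Hom_H(\pi',1)$.

Even length means that $(x_j,y_j)$ is $(B_j,A_j)$ or $(B_j+1,A_j-1)$. These choices add $0$ and $d_jb_j$ to the weight. We have $\sum_{j\in J}d_jb_j=K$, and $\wt(\sigma)\le n-K$ by Proposition \ref{bound}. Total weight $n$ therefore forces the second choice for every $j$, and $\wt(\sigma)=n-K$.

By Proposition \ref{qform} for $\psi'$, there is just one such piece, it has $\pi'=\pi_{(\psi')^-}$, and $\dim\Hom_H(\pi',1)\le1$. If $\psi'=0$, the same holds trivially with $\pi'=\triv_0$.
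\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Proposition \ref{nec}, it remains to show that $\pi_\psi$ is distinguished for every even $\psi$. We use induction on $n$, starting from $n=0$. By Lemma \ref{double}, we may assume that $\psi$ is discrete.

\emph{Case 1: some $a_j\ge2$.} By induction, $\pi_{\psi'}$ and $\pi_{\psi^-}$ are distinguished. The segments of $\zeta$ have even length, so repeated use of Lemma \ref{geom}(2) gives a non-zero $H_n$-invariant form $\ell$ on $I$.

By Proposition \ref{qform}, $\pi_\psi$ has a non-zero $Q_n$-invariant form. Pull it back to $I$ by Lemma \ref{quot}. By Lemma \ref{uniq}, the result is a non-zero multiple of $\ell$. So $\ell$ factors through $\pi_\psi$, and $\pi_\psi$ is distinguished.

\emph{Case 2: every $a_j=1$.} Number the summands so that $b_1$ is minimal. Write $\psi=\psi_1\oplus\psi_0$, where $\psi_1=\rho_1\boxtimes S_1\boxtimes S_{b_1}\cong\psi_1^*$. By induction, $\pi_{\psi_0}$ is distinguished. Lemma \ref{double}, which holds in every rank, shows that $\pi_{\psi\oplus\psi_1}$ is distinguished.

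By Lemma \ref{gl2}, we have $L_{\psi\oplus\psi_1}^*\cong Z([\frac12,A_1]_{\rho_1})\times L_\psi^*$. Hence
\[
Z([\tfrac12,A_1]_{\rho_1})\rtimes\pi_\psi
\]
is a non-zero quotient of $L_{\psi\oplus\psi_1}^*\rtimes\triv_0$. It therefore maps onto $\pi_{\psi\oplus\psi_1}$ and is distinguished. Let $(r,s,t)$ be a triple that contributes for it in Lemma \ref{geom}(1).

Suppose that $s>0$. Then $\pi_\psi$ has a head
\[
\nu Z([x,y]_{\rho_1})^*=Z([1-y,1-x]_{\rho_1}),\qquad x\le y\le A_1.
\]
By \eqref{heads}, $\nu^{1-y}\rho_1$ is a head of $u_\psi=\prod_jZ([-A_j,A_j]_{\rho_j})$. But the cuspidal heads of this product have exponents $-A_j\le-A_1<1-y$. This is a contradiction.

So $s=0$, and Lemma \ref{geom}(1) shows that $\pi_\psi$ is distinguished. \qed

\end{document}
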